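\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\hi}{\mathcal H}
\newcommand{\Mo}{\mathsf M}
\newcommand{\No}{\mathsf N}
\newcommand{\Po}{\mathsf P}
\newcommand{\Go}{\mathsf G}
\newcommand{\Bo}{\mathsf B}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\ran}{\mathrm{ran}\,}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title[Coexistence of continuous observables]{On coexistence and joint measurability of continuous quantum observables}
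\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an extreme rank-1 observable (POVM), discrete or not, is jointly measurable with every observable coexistent with it, and we construct extreme observables of every rank $r\ge2$ for which this fails. This answers a question of Haapasalo, Pellonp\"a\"a and Uola. In finite dimension, we also determine all rank-1 observables for which coexistence implies joint measurability.
\newline

\noindent
PACS numbers: 03.65.Ta, 03.67.--a
\end{abstract}

\maketitle

\section{Introduction}

Suppose that one measuring device can answer every yes--no question associated with either of two observables (POVMs) $\Mo$ and $\Mo'$. One may ask whether there is then a device which outputs a value of $\Mo$ together with a value of $\Mo'$. The first property is called coexistence and the second joint measurability. We study for which observables $\Mo$ the two properties agree, whatever $\Mo'$ is.

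To see the difference, let $\Mo=(\Mo_i)$ and $\Mo'=(\Mo'_j)$ be finite families of positive matrices, each summing to the identity. They are jointly measurable if
$$
\Mo_i=\sum_j\No_{ij},\qquad \Mo'_j=\sum_i\No_{ij}
$$
for some positive matrices $\No_{ij}$. The range $\ran\Mo$ consists of all partial sums of the matrices $\Mo_i$, and coexistence requires only that
$$
\ran\Mo\cup\ran\Mo'\subseteq\ran\No
$$
for some POVM $\No$. Thus every event of $\Mo$ or $\Mo'$ is represented by an event of $\No$, but disjoint events need not have disjoint representatives. The observable $\Mo$ is rank-1 if each $\Mo_i$ has rank one, and it is extreme if it is not a mixture of two different observables.

Coexistence goes back to Ludwig \cite{Ludwig}; see \cite{BuKiLa,review} for surveys. Reeb, Reitzner and Wolf \cite{RRW} showed that it is strictly weaker than joint measurability, and Uola {\it et al}.\ \cite{Uola} gave a qubit example. In the other direction, the two notions agree when $\Mo$ is projection valued \cite{BuKiLa}, and Pellonp\"a\"a \cite[Theorem 2]{Pel} proved that they agree when $\Mo$ is {\it extreme, rank-1 and discrete}. Haapasalo, Pellonp\"a\"a and Uola \cite[Corollary 1]{HPU} removed the rank assumption and asked whether discreteness can be dropped \cite[Section 6]{HPU}.\footnote{The equivalence is sometimes quoted for extreme observables without the discreteness assumption, e.g.\ in the introduction of \cite{Uola}. By Theorem \ref{th2} below, it does not hold in that generality.}

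In this paper, we show that the answer depends on the rank. Discreteness can be dropped if $\Mo$ is rank-1 (Theorem \ref{th1}). It cannot be dropped for any rank $r\ge2$ (Theorem \ref{th2}). For instance, there is an extreme rank-2 observable which, for every unit vector $\varphi$, is coexistent but not jointly measurable with the binary observable $\big(\frac15\kb\varphi\varphi,\,I-\frac15\kb\varphi\varphi\big)$. Finally, for rank-1 observables in finite dimension, we replace extremality by a necessary and sufficient condition (Theorem \ref{th3}). In the discrete case it says that, after proportional effects have been merged, {\it every minimal linear relation among the effects has exactly four terms}.

\section{Notations and basic results}

Throughout, $\hi$ is a separable complex Hilbert space, $I$ is the identity operator, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For $u\in\R$ we write $u_\pm=\max\{\pm u,0\}$, and $\chi_X$ is the characteristic function of a set $X$. An observable is a normalized positive operator measure. The outcome spaces $(\Omega,\Sigma)$ and $(\Omega',\Sigma')$ of the observables $\Mo$ and $\Mo'$ are assumed to be standard Borel, whereas an observable denoted by $\No$ may have any outcome space. We fix a faithful state $\rho_0$ and put $\mu_\No(X)=\tr{\rho_0\No(X)}$ and $\No(f)=\int f\dd\No$ for $f\in L^\infty(\mu_\No)$.

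The observables $\Mo$ and $\Mo'$ are {\it jointly measurable} if they are the marginals of an observable on $\Sigma\otimes\Sigma'$, and {\it coexistent} if their ranges lie in the range of one observable. We call $\Mo'$ a {\it smearing} of $\No$ if $\Mo'(Y)=\No(f_Y)$ for all $Y\in\Sigma'$, where $f_Y\ge0$, $f_{\Omega'}=1$, and $f_{\cup_iY_i}=\sum_if_{Y_i}$ almost everywhere for each disjoint sequence $(Y_i)$.

Every $\Mo$ has a minimal Naimark dilation $\Mo(X)=J^*\Po(X)J$. Here $J$ is an isometry from $\hi$ into a direct integral $\int_\Omega^\oplus\hi_x\dd\mu(x)$, the measure $\mu$ is equivalent to $\mu_\Mo$, the projection $\Po(X)$ is multiplication by $\chi_X$, and the vectors $\Po(X)J\varphi$ span a dense subspace. We say that $\Mo$ has {\it rank $r$} if $\dim\hi_x=r$ almost everywhere. A bounded operator $D$ on the direct integral commutes with $\Po$ exactly when it is {\it decomposable}, that is, acts by operators $D(x)$ on the fibers. We use three known facts.
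\begin{itemize}
\item[(F1)] A smearing of $\Mo$ is jointly measurable with $\Mo$ \cite[Section 2]{HPU}. If $\Mo$ is rank-1, then every observable jointly measurable with $\Mo$ is a smearing of $\Mo$ \cite[Theorem 1]{Pel}.
\item[(F2)] If $\Mo$ and $\Mo'$ are jointly measurable, then each $\Mo'(Y)$ equals $J^*DJ$ for some decomposable $D$ \cite[Section 3]{Pel}.
\item[(F3)] $\Mo$ is extreme if and only if $J^*DJ=0$ implies $D=0$ for decomposable $D$ \cite{Arveson,Pe11}. For rank-1 $\Mo$, this says that $f\mapsto\Mo(f)$ is injective on $L^\infty(\mu_\Mo)$.
\end{itemize}

It is convenient to replace the range of $\No$ by the set
$$
K(\No)=\{\No(f)\,|\,0\le f\le1\}.
$$
In finite dimension this is the zonoid of $\No$; see \cite{AuLa,ChZh} for its use in measurement theory. The set $K(\No)$ is convex, contains $tI$ for $0\le t\le1$, and is invariant under $A\mapsto I-A$. It is compact in the weak operator topology, as the image of a weak$^*$ compact set. The observable
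$$
Z\mapsto\int\Big(\int_0^1\chi_Z(x,t)\dd t\Big)\dd\No(x),
$$
obtained by adjoining a uniform random number to the outcome of $\No$, has range exactly $K(\No)$, as one sees by taking $Z=\{(x,t)\,|\,t\le f(x)\}$. Therefore
\begin{equation}\label{coex}
\text{$\Mo$, $\Mo'$ are coexistent}\iff\ran\Mo\cup\ran\Mo'\subseteq K(\No)\ \text{ for some $\No$.}
\end{equation}

Let $\tau$ be a self-adjoint trace class operator, and let $F$ be the density of the signed measure $X\mapsto\tr{\tau\No(X)}$ with respect to a dominating measure $\mu$. The support function of $K(\No)$ is
\begin{equation}\label{supp}
h_\No(\tau):=\max_{A\in K(\No)}\tr{\tau A}=\max_X\tr{\tau\No(X)}=\int F_+\dd\mu .
\end{equation}
It is nonnegative and satisfies
\begin{equation}\label{flip}
h_\No(\tau)=h_\No(-\tau)+\tr\tau .
\end{equation}

Next we merge the outcomes which carry the same information. Applying the Radon--Nikodym theorem to matrix elements in an orthonormal basis, we can write
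$$
\rho_0^{1/2}\No(X)\rho_0^{1/2}=\int_XS_\No(x)\dd\mu_\No(x),
$$
where $S_\No(x)$ is a state. We view $S_\No$ as a random element of the real separable Hilbert space of self-adjoint Hilbert--Schmidt operators. Its law under $\mu_\No$ is denoted by $\pi_\No$, and its mean is $\rho_0$. The relabeling $\No^\sim=\No\circ S_\No^{-1}$ satisfies
\begin{equation}\label{reduced}
\rho_0^{1/2}\No^\sim(W)\rho_0^{1/2}=\int_Ws\dd\pi_\No(s),
\end{equation}
so it is determined by $\pi_\No$. We have $\No^\sim(g)=\No(g\circ S_\No)$ and $\No(f)=\No^\sim(\tilde f)$, where $\tilde f(s)$ is the conditional expectation of $f$ given $S_\No=s$. Hence $\No$ and $\No^\sim$ have the same smearings, and $K(\No)=K(\No^\sim)$. This is a form of Kuramochi's minimal sufficient POVM \cite{Kur}. For a discrete rank-1 observable it amounts to adding up proportional effects, as in \cite[Section 4]{Pel}.

If the dilation of $\Mo$ is taken with $\mu=\mu_\Mo$, then the matrix of $S_\Mo(x)$ in an orthonormal basis $(e_n)$ is the Gram matrix of the vectors $(J\rho_0^{1/2}e_n)(x)$. By minimality, these vectors are total in $\hi_x$ for almost all $x$. Thus $\Mo$ is rank-1 exactly when $\pi_\Mo$ is concentrated on the rank-1 projections.

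\section{Rank-1 observables}

Let $\Mo$ be rank-1, and let $\No$ be any observable with $\ran\Mo\subseteq K(\No)$. We shall show that $\pi_\No=\pi_\Mo$. The first step is the standard translation of zonoid inclusion into convex ordering of one-dimensional marginals \cite{KoMo}.

Let $A$ be self-adjoint with $\|A\|_2=1$, let $t\in\R$, and put $\tau=\rho_0^{1/2}(A-tI)\rho_0^{1/2}$. The density of $\tr{\tau\No(\cdot)}$ with respect to $\mu_\No$ is $\tr{AS_\No}-t$, and similarly for $\Mo$. Since $h_\Mo\le h_\No$ by \eqref{supp}, the continuous function
$$
\Delta_A(t):=\int\big(\tr{As}-t\big)_+\dd(\pi_\No-\pi_\Mo)(s)
$$
is nonnegative. For a state $s$ the number $u=\tr{As}$ lies in $[-1,1]$, so that $u^2=2\int_{-1}^1(u-t)_+\dd t-2u-1$. As $\pi_\No$ and $\pi_\Mo$ have the same mean, this gives
$$
\int\tr{As}^2\dd(\pi_\No-\pi_\Mo)(s)=2\int_{-1}^1\Delta_A(t)\dd t .
$$
Extend $A$ to an orthonormal basis $(A_n)$ of the self-adjoint Hilbert--Schmidt operators and sum over the basis. Every state satisfies $\tr{s^2}\le1$, with equality for $\pi_\Mo$-almost all $s$. Therefore
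$$
0\le2\sum_n\int_{-1}^1\Delta_{A_n}(t)\dd t=\int\tr{s^2}\dd\pi_\No(s)-1\le0 .
$$
It follows that $\Delta_A$ vanishes on $[-1,1]$. Taking right derivatives in $t$, we see that $\tr{As}$ has the same distribution under $\pi_\No$ and $\pi_\Mo$. Since $A$ was arbitrary, the two measures have the same characteristic functional and hence coincide. In view of \eqref{reduced}, we obtain the following extension of \cite[Proposition 1]{Pel}.

\begin{proposition}\label{prop1}
If $\Mo$ is rank-1 and $\ran\Mo\subseteq K(\No)$, in particular if $\ran\Mo\subseteq\ran\No$, then $\No^\sim=\Mo^\sim$. Thus $\Mo$ and $\No$ are smearings of each other and $K(\No)=K(\Mo)$.
\end{proposition}

By \eqref{coex} and Proposition \ref{prop1}, an observable $\Mo'$ is coexistent with $\Mo$ exactly when $\ran\Mo'\subseteq K(\Mo)$. Assume that this holds and that $\Mo$ is extreme. By (F3), for each $Y\in\Sigma'$ there is a unique $f_Y\in L^\infty(\mu_\Mo)$ with $\Mo(f_Y)=\Mo'(Y)$, and it satisfies $0\le f_Y\le1$. Uniqueness gives $f_{\Omega'}=1$ and finite additivity. For a disjoint sequence $(Y_i)$, the partial sums of $\sum_if_{Y_i}$ are then bounded by 1, and monotone convergence gives
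$$
\Mo\Big(\sum_if_{Y_i}\Big)=\sum_i\Mo'(Y_i)=\Mo\big(f_{\cup_iY_i}\big).
$$
Hence $\sum_if_{Y_i}=f_{\cup_iY_i}$, and $\Mo'$ is a smearing of $\Mo$. The same argument applies to $\Mo^\sim$ in place of $\Mo$. Together with (F1), this proves:

\begin{theorem}\label{th1}
Let $\Mo$ be a rank-1 observable, not necessarily discrete, and let $\Mo'$ be any observable.
\begin{itemize}
\item[(a)] $\Mo$ and $\Mo'$ are coexistent if and only if $\ran\Mo'\subseteq K(\Mo)$.
\item[(b)] If $\Mo$ or $\Mo^\sim$ is extreme, then the following are equivalent: $\Mo$ and $\Mo'$ are coexistent; they are jointly measurable; $\Mo'$ is a smearing of $\Mo$.
\end{itemize}
\end{theorem}

\begin{example}
For the canonical phase observable $\Mo$, the matrix elements of $\Mo(f)$ in the number basis are the Fourier coefficients of $f$. For the coherent state observable $\Mo(Z)=\pi^{-1}\int_Z\kb zz\dd^2z$, the function $w\mapsto\langle w|\Mo(f)|w\rangle$ is the convolution of $f$ with a Gaussian. In both cases $\Mo$ is rank-1 and $f\mapsto\Mo(f)$ is injective, so the observables coexistent with $\Mo$ are exactly its smearings. Neither observable is discrete or projection valued.
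\end{example}

\section{Extreme observables of higher rank}

We now show that Theorem \ref{th1}(b) has no analogue for rank $r\ge2$. The starting point is a rank-$r$ observable whose density is the average of $r$ independent rank-1 Gaussian densities. Because of the averaging, its range fits into the set $K(\No)$ of a noisy rank-1 Gaussian observable $\No$, and the noise can be replaced by a measurement of any other observable. We then make the rank-$r$ observable extreme, by a perturbation small enough to preserve such an inclusion.

The effect of averaging is quantified in the next lemma. We use two standard facts \cite[Section 5]{LoVe}: convolution preserves log-concavity, and a log-concave probability density on $\R$ with variance $\sigma^2$ is bounded by $1/\sigma$. Put
$$
\kappa_r=\min\big\{0.77,\ 20\,r^{-1/18}\big\}.
$$

\begin{lemma}\label{lem1}
Let $Q$ be a random variable with a log-concave density, mean $m\ge0$ and variance $\sigma^2$. Assume that $p:=\Prob(Q<0)>0$ and put $q=\E Q_-$. Let $\ov Q$ be the average of $r\ge2$ independent copies $Q_1,\ldots,Q_r$ of $Q$. Then
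\begin{itemize}
\item[(a)] $\sqrt{m^2+\sigma^2}\le2p^{-5/2}q$,
\item[(b)] $\|\ov Q_-\|_{L^{4/3}}\le20\,p^{1/4}q$,
\item[(c)] $\E\ov Q_-\le\kappa_r\,q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Phi$ be the distribution function of $Q$. For $y\ge0$ we have $\Phi(-y)\ge p-y/\sigma$, so that
\begin{equation}\label{qlow}
q=\int_0^\infty\Phi(-y)\dd y\ge p^2\sigma/2 .
\end{equation}
Combining this with Cantelli's inequality $p\le\sigma^2/(\sigma^2+m^2)$ gives (a).

(b) The function $H(y)=\E(y-Q)_+$ is the convolution of the density of $Q$ with $y\mapsto y_+$, hence log-concave. It satisfies $H'=\Phi$, $H(0)=q$ and $H'(0)=p$. With $\ell=q/p$ we get, for all $y\in\R$,
\begin{equation}\label{tail}
H(y)\le qe^{y/\ell},\qquad \Phi(y)\le\frac{H(y+\ell)}{\ell}\le ep\,e^{y/\ell}.
\end{equation}
Consequently,
$$
\E e^{-5Q/(6\ell)}\le\int_0^\infty\min\big\{1,\,ep\,t^{-6/5}\big\}\dd t=6(ep)^{5/6}.
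$$
Since $\ov Q$ is the average of the variables $(Q_a+Q_b)/2$, $a<b$, convexity reduces (b), and also the bound $0.77q$ in (c), to the case $r=2$. In that case the inequality $(y_+)^{4/3}\le e^{-4/3}e^{5y/3}$, applied to $y=-\ov Q/\ell$, gives
$$
\E(\ov Q_-)^{4/3}\le\ell^{4/3}e^{-4/3}\cdot36\,(ep)^{5/3}.
$$
This proves (b), because $36^{3/4}e^{1/4}<20$.

(c) First let $r=2$. Then $\E\ov Q_-=q-\Gamma$, where $\Gamma=\E\min\{(Q_1)_-,(Q_2)_+\}$. Put $p'=1-p$, $q'=\E Q_+=q+m$ and $\ell'=q'/p'$. The proof of \eqref{tail} did not use the sign of $m$, so it applies to $-Q$ as well. For $y\ge0$ we thus have
$$
\E\min\{Q_-,y\}=q-H(-y)\ge q(1-e^{-y/\ell}),\qquad \E\min\{Q_+,y\}\ge q'(1-e^{-y/\ell'}).
$$
Using the identity $1-e^{-z/\ell}=\ell^{-2}\int_0^\infty\min\{z,y\}e^{-y/\ell}\dd y$ for $z\ge0$, we obtain
$$
\Gamma\ge q\,\E\big(1-e^{-Q_+/\ell}\big)\ge\frac{qq'}{\ell^2}\int_0^\infty(1-e^{-y/\ell'})e^{-y/\ell}\dd y=\frac{q}{\ell/q'+1/p'}.
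$$
The inequality $y-m\le H(y)\le qe^{y/\ell}$ at $y=-\ell\ln p$ gives $m\ge-\ell(1+\ln p)$. For $-Q$ it gives $-m\ge-\ell'(1+\ln p')$, so $p'\ge1/e$. If also $p\ge1/e$, then
$$
\ell/q'+1/p'\le1/p+1/p'\le e^2/(e-1).
$$
If $p<1/e$, then $q'/\ell=p+m/\ell\ge p-1-\ln p\ge1/e$ and $1/p'\le e/(e-1)$, which gives the same bound $e^2/(e-1)$. Hence $\Gamma\ge(e-1)e^{-2}q>0.23q$, and $\E\ov Q_-\le0.77q$.

For general $r$, inequality \eqref{qlow} also gives
$$
\E\ov Q_-\le\E|\ov Q-m|\le\sigma r^{-1/2}\le2p^{-2}r^{-1/2}q .
$$
Using this when $p\ge r^{-2/9}$, and (b) otherwise, we get $\E\ov Q_-\le20r^{-1/18}q$.
\end{proof}

We turn to the construction. Fix an integer $r\ge2$ and a number $0<\lambda<1-\kappa_r$. Define
$$
\delta=\frac{1-\lambda-\kappa_r}2,\qquad L_k=e^{rk(k+1)},\qquad p_0=1,\qquad p_k=\Big(\frac{\kappa_r}{20L_k}\Big)^4\quad(k\ge1).
$$
The sequence $(p_k)$ decreases to zero. Choose integers $d_j$, $j\ge1$, so large that
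$$
\eps_j:=\sqrt{j/d_j}\le2^{-j-3}\delta\,p_j^{5/2}.
$$
Then $\eps_j<1/10$ and
\begin{equation}\label{eps}
\eps_j^2d_j=j,\qquad\sum_{j>k}\eps_j\le\frac\delta8\,p_{k+1}^{5/2}\quad(k\ge0).
\end{equation}
Let $\hi=\bigoplus_{j\ge1}\C^{d_j}$, and let $\Pi=(\Pi_j)$ be the observable formed by the projections onto the summands. The outcome space of $\Mo$ will be $\Omega=\prod_{j\ge1}\C^{r\times d_j}$. We regard a point $x=(x_1,x_2,\ldots)$ of $\Omega$ as a matrix with $r$ rows, divided into blocks $x_j$.

Take a countable algebra of cylinder sets which generates the Borel $\sigma$-algebra of $\Omega$, and a finite set of projections which spans $\C^{r\times r}$. Let $\mathcal T$ be the countable set of functions $x\mapsto\chi_X(x)R$, with $X$ in this algebra and $R$ one of these projections. Choose a sequence $(T_j)$ in $\mathcal T$ such that every element of $\mathcal T$ occurs infinitely often and $T_j$ depends only on $x_1,\ldots,x_{j-1}$. The latter can always be arranged by inserting copies of the zero function.

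Let $g=(g_1,g_2,\ldots)$ be a random point of $\Omega$ whose entries are independent standard complex Gaussians, and let $\gamma$ be its law. Define a random point $x$ recursively by
$$
C_j=I+\eps_j\big(T_j(x)-b_jI\big),\qquad b_j=r^{-1}\E\,\tr{T_j(x)},\qquad x_j=C_j^{1/2}g_j,
$$
and let $\mu$ be the law of $x$. The $r\times r$ matrix $C_j$ depends only on $x_1,\ldots,x_{j-1}$, and it satisfies $\|C_j-I\|\le\eps_j$ and $\E\,\tr{C_j}=r$. It follows that $\E\,x_j^*x_j=rI$ and $\E\,x_j^*x_k=0$ for $j\ne k$. Hence the formula
$$
(Jv)(x)=r^{-1/2}\sum_jx_jv_j,\qquad v=(v_j)\in\hi,
$$
defines an isometry $J:\hi\to L^2(\mu;\C^r)$, the series converging in $L^2$. We put
$$
\Mo(X)=J^*\Po(X)J,
$$
where $\Po(X)$ is multiplication by $\chi_X$. We also let $\Go$ be the Gaussian observable on the same space $\hi$ which these formulas give when $r=1$ and all $C_j=1$.

\begin{lemma}\label{lem2}
If $D$ is a decomposable operator on $L^2(\mu;\C^r)$ and $J^*DJ$ is Hilbert--Schmidt, then $D=0$. In particular, $\Mo$ is extreme and has rank $r$.
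\end{lemma}

\begin{proof}
We have
$$
\big|\E\,\tr{D(x)x_jx_j^*}\big|=r\big|\tr{\Pi_jJ^*DJ}\big|\le r\sqrt{d_j}\,\|J^*DJ\|_2
$$
and, since $\|C_j\|\le2$,
$$
\E\big\|d_j^{-1}x_jx_j^*-C_j\big\|_2^2\le4\,\E\big\|d_j^{-1}g_jg_j^*-I\big\|_2^2=4r^2/d_j .
$$
As $D$ is bounded, it follows that $|\E\,\tr{D(x)C_j}|\le c\,d_j^{-1/2}$ with $c$ independent of $j$. Since $C_j\to I$ uniformly, $\E\,\tr{D(x)}=0$. The definition of $C_j$ and \eqref{eps} now give
$$
\big|\E\,\tr{D(x)T_j(x)}\big|\le\frac{c}{\eps_j\sqrt{d_j}}=\frac c{\sqrt j}.
$$
Every $T\in\mathcal T$ occurs for arbitrarily large $j$, so $\E\,\tr{D(x)T(x)}=0$ for all $T\in\mathcal T$. Hence $D=0$.

The projection $D$ onto the orthogonal complement of the vectors $\Po(X)Jv$ commutes with $\Po$ and satisfies $J^*DJ=0$, so it vanishes. Thus the dilation is minimal, $\Mo$ has rank $r$, and $\Mo$ is extreme by (F3).
\end{proof}

\begin{lemma}\label{lem3}
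Let $\tau$ be a self-adjoint operator supported on finitely many summands of $\hi$, with $\tr\tau\ge0$. Then
$$
h_\Mo(-\tau)\le(\kappa_r+\delta)\,h_\Go(-\tau)+\delta\,h_\Pi(-\tau).
$$
\end{lemma}

\begin{proof}
If $\tau\ge0$, the left side vanishes. Assume therefore that $\tau$ has a negative eigenvalue. The density of $\tr{\tau\Mo(\cdot)}$ with respect to $\mu$ is
$$
F(x)=r^{-1}\tr{x\tau x^*},
$$
so $h_\Mo(-\tau)=\E F(x)_-$. The corresponding density for $\Go$ is $Q=z\tau z^*$, where $z$ is a standard complex Gaussian row. Diagonalizing $\tau$, we see that $Q$ is distributed as $\sum_it_i\xi_i$, where the $t_i$ are the nonzero eigenvalues of $\tau$ and the $\xi_i$ are independent exponential variables of mean 1. Thus $Q$ satisfies the assumptions of Lemma \ref{lem1}, with
$$
m=\tr\tau,\qquad\sigma=\|\tau\|_2,\qquad q=h_\Go(-\tau).
$$
The rows of $g$ are independent, so $F(g)$ is distributed as $\ov Q$. Let $\tau_j$ be the $j$th diagonal block of $\tau$, and put $a=h_\Pi(-\tau)=\sum_j(\tr{\tau_j})_-$. Then $|\tr{\tau_j}|\le m+a$ for every $j$.

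We interpolate between $g$ and $x$ by
$$
x^{(k)}=(x_1,\ldots,x_k,g_{k+1},g_{k+2},\ldots),\qquad F_k=F(x^{(k)}).
$$
Then $F_0=F(g)$, and $F_k=F(x)$ for all large $k$. From now on, let $k\ge0$ be the index for which $p_{k+1}<p\le p_k$, where $p=\Prob(Q<0)$. We treat the first $k$ blocks by a change of measure, and the remaining blocks as an additive error.

The density of a centered complex Gaussian of variance $1+s$ with respect to the standard one has fourth moment
$$
\frac1{(1+s)^3(1-3s)}=\frac1{1-6s^2-8s^3-3s^4}\le\frac1{1-7s^2}\le e^{8s^2},\qquad|s|\le\frac1{10}.
$$
Given the earlier blocks, the $d_j$ columns of $x_j$ are independent Gaussian vectors with covariance $C_j$. Diagonalizing $C_j$, we see that the conditional density of $x_j$ with respect to the law of $g_j$ has fourth moment at most $\exp(8r\eps_j^2d_j)=e^{8rj}$. The density $w_k$ of $x^{(k)}$ with respect to $\gamma$ is the product of these conditional densities over $j\le k$. Integrating over the blocks $k,k-1,\ldots,1$ in turn gives $\|w_k\|_{L^4(\gamma)}\le L_k$. For $k\ge1$, H\"older's inequality and Lemma \ref{lem1}(b) give $\E(F_k)_-\le20L_kp^{1/4}q$. By the choice of $p_k$, this yields
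\begin{equation}\label{first}
\E(F_k)_-\le\kappa_rq .
\end{equation}
For $k=0$, inequality \eqref{first} is Lemma \ref{lem1}(c).

Now fix $j$ and put $y=(x_1,\ldots,x_{j-1},0,g_{j+1},\ldots)$. Then
$$
r(F_j-F_{j-1})=\tr{(C_j-I)g_j\tau_jg_j^*}+2\,\mathrm{Re}\,\tr{(C_j^{1/2}-I)g_j\Pi_j\tau y^*},
$$
and $g_j$ is independent of $(y,C_j)$. Conditionally on $(y,C_j)$, the first trace has mean $\tr{C_j-I}\tr{\tau_j}$ and variance $\|C_j-I\|_2^2\|\tau_j\|_2^2\le r\eps_j^2\sigma^2$. The second trace has conditional second absolute moment $\|\Pi_j\tau y^*(C_j^{1/2}-I)\|_2^2$. The expectation of this is at most $r\eps_j^2\sigma^2$, because $\E\,y^*y=r(I-\Pi_j)$. Therefore
$$
\E|F_j-F_{j-1}|\le\eps_j\big(|\tr{\tau_j}|+3\sigma\big)\le\eps_j(a+m+3\sigma).
$$
By Lemma \ref{lem1}(a), $m+3\sigma\le4\sqrt{m^2+\sigma^2}\le8p_{k+1}^{-5/2}q$. Summing over $j>k$ and using \eqref{eps}, we get
$$
\E|F(x)-F_k|\le\delta a+\delta q .
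$$
Adding this to \eqref{first} proves the lemma.
\end{proof}

Let now $\Bo$ be any observable of $\hi$ with outcome space $(\Omega',\Sigma')$, let $\nu$ be a probability measure on $\Sigma'$, and define the noisy observables
$$
\Bo_t(Y)=t\,\Bo(Y)+(1-t)\,\nu(Y)I,\qquad0<t\le1 .
$$
Let $\No$ be the observable, on the disjoint union of the three outcome spaces, which measures $\Go$, $\Pi$ or $\Bo$ with probabilities $\kappa_r+\delta$, $\delta$ and $\lambda$, respectively. These probabilities sum to 1, and
$$
K(\No)=(\kappa_r+\delta)K(\Go)+\delta K(\Pi)+\lambda K(\Bo).
$$
Since $\nu(Y)I$ belongs to $K(\Go)$ and $K(\Pi)$, we have $\ran\Bo_\lambda\subseteq K(\No)$.

For $\tau$ as in Lemma \ref{lem3}, that lemma and $h_\Bo\ge0$ give $h_\Mo(-\tau)\le h_\No(-\tau)$. By \eqref{flip}, also $h_\Mo(\tau)\le h_\No(\tau)$. Thus $h_\Mo\le h_\No$ on all self-adjoint operators supported on finitely many summands, whatever the sign of the trace. The set $K(\No)$ is convex and compact in the topology of entrywise convergence, so any self-adjoint operator outside it is strictly separated from it by such a $\tau$. We conclude that $K(\Mo)\subseteq K(\No)$. By \eqref{coex}, $\Mo$ and $\Bo_\lambda$ are coexistent. Replacing $\Bo$ by $\Bo_{t/\lambda}$, we get the same for every $\Bo_t$ with $t\le\lambda$.

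Suppose next that $\Mo$ and $\Bo_t$ are jointly measurable and that $\Bo(Y)$ is Hilbert--Schmidt. By (F2), $\Bo_t(Y)=J^*DJ$ with $D$ decomposable. Then $D'=D-(1-t)\nu(Y)I$ satisfies $J^*D'J=t\,\Bo(Y)$. Lemma \ref{lem2} gives $D'=0$, so $\Bo(Y)=0$. We have proved:

\begin{theorem}\label{th2}
Let $r\ge2$ be an integer and $0<\lambda<1-\kappa_r$. On an infinite-dimensional separable Hilbert space there is an extreme observable $\Mo$ of rank $r$ such that, for every observable $\Bo$ and every probability measure $\nu$ on its outcome space:
\begin{itemize}
\item[(a)] $\Mo$ and $\Bo_t$ are coexistent for all $0<t\le\lambda$;
\item[(b)] if $\ran\Bo$ contains a nonzero Hilbert--Schmidt operator, then $\Mo$ and $\Bo_t$ are not jointly measurable for any $0<t\le1$.
\end{itemize}
\end{theorem}

\begin{example}
Take $r=2$ and $\lambda=1/5$. Let $\varphi$ be any unit vector, $\Bo=\big(\kb\varphi\varphi,\,I-\kb\varphi\varphi\big)$ and $\nu=(0,1)$. Then $\Mo$ and $\Mo'=\big(\frac15\kb\varphi\varphi,\,I-\frac15\kb\varphi\varphi\big)$ are coexistent but not jointly measurable. Since $\kappa_r\to0$, the factor $1/5$ can be replaced by any number in $(0,1)$ at the cost of a larger finite rank.
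\end{example}

\begin{remark}
The rank 2 in this example is the smallest possible, by Theorem \ref{th1}. The infinite dimension is also necessary. Indeed, if $\dim\hi<\infty$ and $\Mo$ is extreme, then $L^\infty(\mu_\Mo)$ is finite-dimensional by (F3). Thus $\Mo$ is discrete and \cite[Corollary 1]{HPU} applies.
\end{remark}

\section{Non-extreme rank-1 observables}

It remains to see how far extremality is needed in Theorem \ref{th1}(b). Let $d=\dim\hi<\infty$, take $\rho_0=I/d$, and let $\Mo$ be rank-1. By Theorem \ref{th1}(a) and (F1), the question is whether $\ran\Mo'\subseteq K(\Mo)$ forces $\Mo'$ to be a smearing of $\Mo$. We may thus assume that $\Mo=\Mo^\sim$, so that
$$
\Mo(f)=d\int f(s)\,s\dd\pi(s),
$$
where $\pi=\pi_\Mo$ is a probability measure on the compact set of rank-1 projections.

The $N$-outcome smearings of $\Mo$ form a compact convex set. Computing its support function gives the usual criterion from the comparison of experiments \cite{Blackwell}: $(\Mo'_1,\ldots,\Mo'_N)$ is a smearing of $\Mo$ if and only if
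\begin{equation}\label{black}
\sum_{j=1}^N\ell_j(\Mo'_j)\le d\int\phi\dd\pi,\qquad\phi:=\max_j\ell_j,
\end{equation}
for all real linear functionals $\ell_1,\ldots,\ell_N$ on the self-adjoint operators.

A tuple $(s_1,\ldots,s_k)$ of rank-1 projections is a {\it circuit of length $k$} if it is linearly dependent but all its proper subtuples are independent. It then satisfies a relation $\sum_ic_is_i=0$, unique up to a factor, with all $c_i$ real and nonzero. A rank-1 projection is never a positive combination of other rank-1 projections. Hence, if $k\ge3$, at least two of the $c_i$ are positive and at least two are negative. Consider the following condition.
\begin{itemize}
\item[(C)] For every $k\ge5$, the set of circuits of length $k$ has $\pi^{\otimes k}$-measure zero.
\end{itemize}
For discrete $\Mo$, it says that every minimal linearly dependent set of nonzero effects $\Mo^\sim(\{s\})$ has exactly four elements.

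Assume first that (C) fails for some $k\ge5$, and let $W$ be the set of circuits of length $k$. We build a three-outcome observable following the pattern of the examples in \cite{RRW} and \cite[Example 5]{Pel}; see \cite{BeRa} for a classical analogue. Choose $\mathbf s^0\in W$ such that every neighbourhood of $\mathbf s^0$ meets $W$ in a set of positive measure. Normalize its relation so that $\max_i|c_i|=1/k$ and at least three $c_i$ are positive. Divide $\Lambda=\{i\,|\,c_i>0\}$ into nonempty parts $\Lambda_1,\Lambda_2,\Lambda_3$, and pick $i_j\in\Lambda_j$ and $i_0\notin\Lambda$. For $j=1,2,3$ there is a linear functional $\ell_j$ with
$$
|c_i|\,\ell_j(s_i^0)=\begin{cases}-1&\text{if }i\in\{i_0,i_j\},\\0&\text{otherwise,}\end{cases}
$$
because these values respect the only linear relation among the $s_i^0$. With $\phi=\max_j\ell_j$, the inequality
\begin{equation}\label{strict}
\sum_{j=1}^3\sum_{i\in\Lambda\setminus\Lambda_j}|c_i|\,\ell_j(s_i)>\sum_{i=1}^k|c_i|\,\phi(s_i)
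\end{equation}
holds at $\mathbf s=\mathbf s^0$, where it reads $0>-1$. The coordinates of $s_k$ with respect to $s_1,\ldots,s_{k-1}$ depend continuously on $\mathbf s\in W$. So the normalized coefficients $c_i(\mathbf s)$ can be chosen continuously, and both their signs and \eqref{strict} persist on a neighbourhood $W_0$ of $\mathbf s^0$ in $W$.

Let $g_i$ be the density, with respect to $\pi$, of the measure
$$
X\mapsto\int_{W_0}\chi_X(s_i)\,|c_i(\mathbf s)|\dd\pi^{\otimes k}(\mathbf s).
$$
Then $0\le g_i\le1/k$. Put $g=\sum_{i=1}^kg_i$ and $f_j=\sum_{i\in\Lambda\setminus\Lambda_j}g_i$, so that $0\le f_j\le g\le1$. Integrating the circuit relation over $W_0$ gives $\sum_{i\in\Lambda}\Mo(g_i)=\sum_{i\notin\Lambda}\Mo(g_i)$, and hence $\sum_j\Mo(f_j)=\Mo(g)$. Take a Borel partition $X_1,X_2,X_3$ of the rank-1 projections with $\phi=\ell_j$ on $X_j$, and define
$$
\Mo'_j=\Mo\big(f_j+(1-g)\chi_{X_j}\big),\qquad j=1,2,3.
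$$
These operators sum to $I$ and belong to $K(\Mo)$, as do the operators $I-\Mo'_j$. Thus $\Mo'$ is an observable with $\ran\Mo'\subseteq K(\Mo)$. On the other hand, integrating \eqref{strict} over $W_0$ gives
$$
\sum_j\ell_j(\Mo'_j)>d\int g\,\phi\dd\pi+d\int(1-g)\,\phi\dd\pi=d\int\phi\dd\pi .
$$
This violates \eqref{black}, so $\Mo'$ is coexistent but not jointly measurable with $\Mo$.

For the converse we need the following lemma. It is a form of the split decomposition of \cite{BaDr,Hirai}, for which the absence of long circuits allows a short direct proof.

\begin{lemma}\label{lem4}
Let $v_1,\ldots,v_n$ be distinct rank-1 projections containing no circuit of length five or more, and let $w_1,\ldots,w_n\in\R$. There are linear functionals $u_0,\ldots,u_t$ on the real span $V$ of the $v_i$ such that $\psi=u_0+\sum_{l=1}^t(u_l)_+$ has the following properties:
\begin{itemize}
\item[(i)] $\psi(v_i)=w_i$ for all $i$;
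\item[(ii)] every $A$ in the convex cone generated by the $v_i$ has a representation $A=\sum_ia_iv_i$ with $a_i\ge0$ and $\sum_ia_iw_i\le\psi(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
The polyhedron $\{u\in V^*\,|\,u(v_i)\le w_i\text{ for all }i\}$ contains a multiple of the trace and contains no line, so it has a vertex $u_0$. Replacing $w_i$ by $w_i-u_0(v_i)$, we may assume that all $w_i\ge0$ and that $Z=\{v_i\,|\,w_i=0\}$ spans $V$. We use induction on the number of positive $w_i$. If there are none, take $\psi=0$.

Otherwise some $v_i$ is not in $Z$, and hence not in the cone generated by $Z$. It violates a facet inequality of this cone. So there is a $u\in V^*$ such that $u\le0$ on $Z$, $u(v_i)>0$ for some $i$, and $\ker u$ has a basis $B\subseteq Z$. Rescale $u$ so that the minimum of $w_i/u(v_i)$ over the $i$ with $u(v_i)>0$ equals 1. The numbers $w'_i=w_i-u(v_i)_+$ are nonnegative, and they vanish on $Z$ and at one or more further points. The induction hypothesis gives a function $\psi'$ for $w'$. Then $\psi=\psi'+u_+$ satisfies (i).

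To prove (ii), write $A=\sum_ia_iv_i$ with $a_i\ge0$ and $\sum_ia_iw'_i\le\psi'(A)$. Suppose that $a_i,a_k>0$ and $u(v_i)>0>u(v_k)$. The set $B\cup\{v_i,v_k\}$ is linearly dependent, so it contains a circuit. Applying $u$ to its relation shows that both $v_i$ and $v_k$ occur, with the same sign. The circuit has length four, so
\begin{equation}\label{four}
\alpha v_i+\alpha'v_k=\beta b+\beta'b',\qquad b,b'\in B,\quad\alpha,\alpha',\beta,\beta'>0 .
\end{equation}
Use this relation to move weight from $v_i,v_k$ to $b,b'$ until $a_i$ or $a_k$ vanishes. This does not increase $\sum_ia_iw'_i$, and it reduces the number of nonzero coefficients outside $\ker u$. After finitely many steps, all $v_i$ with $a_i>0$ lie in one closed half-space bounded by $\ker u$. Then $\sum_ia_iu(v_i)_+=u(A)_+$, and hence $\sum_ia_iw_i\le\psi'(A)+u(A)_+=\psi(A)$.
\end{proof}

Assume now that (C) holds, and let $\Mo'=(\Mo'_1,\ldots,\Mo'_N)$, $N\ge2$, satisfy $\ran\Mo'\subseteq K(\Mo)$. Draw independent samples $s_1,s_2,\ldots$ from $\pi$. Almost surely they lie in the support of $\pi$, they contain no circuit of length five or more, and their empirical measures $\pi_n$ converge weakly to $\pi$. Fix such a sequence. Let $V$ be the real span of the support of $\pi$, and put
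$$
K_n=\Big\{d\int f(s)\,s\dd\pi_n(s)\,\Big|\,0\le f\le1\Big\}\subseteq V,\qquad I_n=d\int s\dd\pi_n(s).
$$
Then $I_n\to I$. The support functions $u\mapsto d\int u_+\dd\pi_n$ of the sets $K_n$ converge pointwise to that of $K(\Mo)$. They have a common Lipschitz constant, so the convergence is uniform on the unit sphere of $V^*$. Moreover, for $0<t<1$ the operator $tI$ is an interior point of $K(\Mo)$ in $V$, since
$$
d\int u_+\dd\pi-u(tI)=d\int\big((1-t)u_++t\,u_-\big)\dd\pi>0\qquad\text{for }0\ne u\in V^*.
$$

Fix $0<\eps<1$ and put
$$
A_j^{(n)}=(1-\eps)\Mo'_j+\big(\eps I+I_n-I\big)/N .
$$
The sum of these operators over all $j$ is $I_n\in K_n$. Their sum over any nonempty proper subset of the indices converges to an interior point of $K(\Mo)$. Hence, for large $n$, all partial sums belong to $K_n$. For every linear functional $u$ we then have
$$
\sum_ju\big(A_j^{(n)}\big)=d\int u\dd\pi_n,\qquad\sum_ju\big(A_j^{(n)}\big)_+\le d\int u_+\dd\pi_n,
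$$
where the inequality holds because its left side is the value of $u$ at a partial sum. Given $\ell_1,\ldots,\ell_N$ and $\phi=\max_j\ell_j$, apply Lemma \ref{lem4} to the distinct points $v_i$ among $s_1,\ldots,s_n$, with $w_i=\phi(v_i)$. By (ii), $\ell_j\le\psi$ on $K_n$. Therefore
$$
\sum_j\ell_j\big(A_j^{(n)}\big)\le\sum_j\psi\big(A_j^{(n)}\big)\le d\int\psi\dd\pi_n=d\int\phi\dd\pi_n .
$$
Letting $n\to\infty$ and then $\eps\to0$, we obtain \eqref{black}. So $\Mo'$ is a smearing of $\Mo$.

Finally, let $\Mo'$ be an arbitrary observable with $\ran\Mo'\subseteq K(\Mo)$. For each finite subalgebra of $\Sigma'$, the finite case gives an additive family $(f_Y)$ with $0\le f_Y\le1$, $f_{\Omega'}=1$ and $\Mo(f_Y)=\Mo'(Y)$. Put $f_Y=0$ for the remaining $Y\in\Sigma'$. The finite subalgebras are directed by inclusion, and the order interval $[0,1]$ of $L^\infty(\pi)$ is weak$^*$ compact. By Tychonoff's theorem these families have a cluster point, which is a finitely additive family with the same properties on all of $\Sigma'$. For a disjoint sequence $(Y_i)$, the function $f_{\cup_iY_i}-\sum_if_{Y_i}$ is nonnegative. Its integral is zero, because $\int f_Y\dd\pi=\tr{\Mo'(Y)}/d$. So $\Mo'$ is a smearing of $\Mo$, and we arrive at:

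\begin{theorem}\label{th3}
For a rank-1 observable $\Mo$ on a finite-dimensional Hilbert space, the following are equivalent:
\begin{itemize}
\item[(a)] every observable coexistent with $\Mo$ is jointly measurable with $\Mo$;
\item[(b)] every three-outcome observable coexistent with $\Mo$ is jointly measurable with $\Mo$;
\item[(c)] condition (C) holds.
\end{itemize}
\end{theorem}

Two outcomes would not suffice in (b). By Theorem \ref{th1}(a), a binary observable coexistent with a rank-1 observable is always a smearing of it.

\begin{example}
Let $d=2$. If the Bloch vectors of $\Mo$ lie on a great circle, then the corresponding projections span a space of dimension at most three, so (C) holds. This covers the non-extreme four-outcome observable of \cite[Example 4]{Pel} and the continuous qubit phase observable. Condition (C) also holds for the six-outcome observable which measures a randomly chosen Pauli operator: every circuit of distinct projections equates two resolutions of the identity and has length four. It fails for the rotation covariant rank-1 spin direction observable, since five uniformly distributed points of the Bloch sphere almost surely form a circuit. The counterexamples of \cite{Uola} (with $d=2$) and \cite[Example 5]{Pel} (with $d=3$) come from circuits of length five and six, respectively.
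\end{example}

\begin{remark}
If $\Mo$ has finitely many outcomes, (C) can be turned into a list. Let $\mathcal P$ be the polytope whose vertices are the normalized effects of $\Mo^\sim$. A {\it split} of $\mathcal P$ is a subdivision into two cells without new vertices, and $\mathcal P$ is {\it totally splittable} if every regular triangulation is a common refinement of splits. Herrmann and Joswig \cite{HeJo} proved that this holds exactly when $\mathcal P$ has the oriented matroid of a simplex, a polygon, a crosspolytope, a prism over a simplex, or a (multiple) join of these.

In all these polytopes every circuit has length four. Conversely, suppose that (C) holds. The function $\psi$ of Lemma \ref{lem4} is convex, so by (i) and (ii) it is the lower convex envelope of the heights $w_i$. Its domains of linearity are cut out by the hyperplanes $\ker u_l$, $l\ge1$, and by \eqref{four} these cross no edge of $\mathcal P$. Hence $\mathcal P$ is totally splittable. Thus (C) holds exactly when $\mathcal P$ is on the above list.
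\end{remark}

\section{Discussion}

The equivalence of coexistence and joint measurability was proved in \cite{Pel} under three assumptions on $\Mo$: extremality, rank 1 and discreteness. By \cite{HPU} the rank assumption can be removed, and by Theorem \ref{th1} discreteness can be removed instead. Theorem \ref{th2} shows that they cannot be removed together, even when the rank is 2 and $\Mo'$ is binary. For rank-1 observables in finite dimension, Theorem \ref{th3} gives the exact replacement for extremality.

The difference between the ranks has an operational meaning. A device which answers all yes--no questions of a rank-1 observable measures that observable and nothing more (Proposition \ref{prop1}). For the extreme observables of Theorem \ref{th2}, such a device can spend a fraction $\lambda$ of its runs on an arbitrary other measurement. Nevertheless, these observables cannot be measured jointly with any noisy version $\Bo_t$ of a discrete rank-1 observable $\Bo$.

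We have not optimized the constants $\kappa_r$, and we leave open the characterization corresponding to Theorem \ref{th3} in infinite dimension.

\end{document}
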